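\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Affine Pavings of Springer Fibers in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct affine pavings of Springer fibers for the symplectic and special orthogonal groups in characteristic 2. The construction applies in every rank to all unipotent elements whose distinguished part has connected centralizer, and to some others. In particular, it covers all involutions, all unipotent elements with connected centralizer, and all unipotent elements of $\SO_{2n}$ for $n\le 7$.
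\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$, and let $u\in G$ be unipotent. The Springer fiber $\mathcal{B}_u$ is the variety of Borel subgroups of $G$ that contain $u$, with its reduced structure. When $G$ is classical and the characteristic is good, $\mathcal{B}_u$ is known to be paved by affines. This paper concerns the one remaining characteristic, which is 2.

Let $G$ be $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$. A minimal Levi subgroup containing $u$ has the form $G_0\times\prod_j\GL_{m_j}$, with $G_0$ in the same series as $G$. We call the component of $u$ in $G_0$ the distinguished part of $u$. The following is a simplified form of our main result.

\begin{theorem*}
Let $G$ be $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$ over an algebraically closed field of characteristic 2, and let $u\in G$ be unipotent. If the distinguished part of $u$ has connected centralizer in $G_0$, then $\mathcal{B}_u$ is paved by affines.
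\end{theorem*}

There is no condition on the $m_j$, so the centralizer of $u$ itself may have arbitrarily many components. The complete version, Theorem~\ref{main}, has a weaker hypothesis, which holds for every unipotent element of $\SO_{2n}$ with $n\le7$ and of $\Sp_{2n}$ and $\SO_{2n+1}$ with $n\le3$. We do not settle the question for all unipotent elements in all ranks. Remark~\ref{remaining} lists the first classes that are left out.

Affine pavings of Springer fibers go back to Spaltenstein \cite{Sp}. Over $\mathbb{C}$, De Concini, Lusztig and Procesi \cite{DLP} cut $\mathcal{B}_u$ by the orbits of the Jacobson--Morozov parabolic. The pieces are smooth, and a one-parameter subgroup contracts each of them onto a projective variety. Cells are then lifted from the fixed locus by the theorems of Bass--Haboush and Quillen--Suslin; this step is written out in \cite[section 2.4]{Xue}. In characteristic 2 one cannot pass from $u$ to a nilpotent element, and this argument is not available. Lusztig \cite{Lu} found a substitute which gives purity of the cohomology of $\mathcal{B}_u$ for the symplectic groups. Kim \cite{Kim} records that the existence of affine pavings for classical groups in bad characteristic is unknown, and constructs them for certain nilpotent elements of the symplectic Lie algebra.

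We keep the outline of \cite{DLP}, but solve the equations of $\mathcal{B}_u$ one degree at a time, in the manner of \cite{GKM}. In characteristic 2 some of these equations contain the squares of the unknowns. We use a grading with only odd degrees, which is in general not the one attached to the Jordan type of $u$. This confines the squares to a single step, where they are handled with explicit endomorphisms commuting with the leading term of $u-1$.

The paper is organized as follows. Section~\ref{prelim} sets up the grading and collects some linear algebra. In section~\ref{graded} we pave a graded version of the Springer fiber. In section~\ref{proof} we lift its cells and prove the main theorem. Section~\ref{cases} deduces the special cases mentioned above.

\section{Preliminaries}\label{prelim}

From now on $k$ is algebraically closed of characteristic 2. All varieties are reduced.

\subsection{Notation}\label{notation}
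Let $V$ be a vector space of dimension $2n$ with a nondegenerate alternating form $\la\ ,\ \ra$, and let $Q$ be a quadratic form with $Q(v+w)=Q(v)+Q(w)+\la v,w\ra$. The adjoint of an endomorphism $\phi$ is denoted by $\phi^*$. We identify $V\otimes V$ with $\operatorname{End}(V)$ by $(a\otimes b)(v)=\la b,v\ra a$. We call $\phi$ symmetric if $\phi=\phi^*$, and alternating if $\phi=\psi+\psi^*$ for some $\psi$. The symmetric endomorphisms form the Lie algebra of $\Sp(V)$. For symmetric $\phi$, the function $v\mapsto\la v,\phi v\ra$ is the square of a linear form, and it vanishes exactly when $\phi$ is alternating.

A symplectic flag is a complete flag $F=(F_i)$ in $V$ with $F_i^\perp=F_{2n-i}$. For a unipotent $u=1+N\in\operatorname{O}(Q)$, define a variety $\mathcal{X}$ as follows, where $F$ runs over the $N$-stable symplectic flags.
\begin{itemize}
\item Type $C$: $\mathcal{X}$ consists of all such $F$.
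\item Type $B$: $\mathcal{X}$ consists of the pairs $(F,\tau)$ with $\tau\in F_n^*$ and $\tau^2=Q|_{F_n}$.
\item Type $D$: here $u\in\SO(Q)$, and $\mathcal{X}$ consists of the $F$ with $Q|_{F_n}=0$.
\end{itemize}

These varieties account for all the Springer fibers in question. First, every unipotent $u\in\Sp(V)$ preserves some $Q$. Indeed, for any choice of $Q$ we have $Q\circ u+Q=\ell^2$ with $\ell$ linear and zero on $\ker N$. Writing $\ell=\ell'\circ N$, the form $Q+\ell'^2$ is invariant. Thus $\mathcal{X}=\mathcal{B}_u$ in type $C$.

Next, $\SO_{2n+1}$ is the group of the form $Q(v)+t^2$ on $V\oplus k$. It maps bijectively onto $\Sp(V)$, and $u\oplus1$ is the element above $u$. Maximal totally singular subspaces of $V\oplus k$ are graphs of linear forms $\tau$ as above, so $\mathcal{X}=\mathcal{B}_{u\oplus1}$ in type $B$.

In type $D$, $\mathcal{B}_u$ is the open and closed part of $\mathcal{X}$ where $F_n$ belongs to a chosen one of the two families of maximal totally singular subspaces. Recall that $g\in\operatorname{O}(Q)$ lies in $\SO(Q)$ if $\operatorname{rank}(g-1)$ is even, and exchanges the two families otherwise. In every type it therefore suffices to pave $\mathcal{X}$.

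\subsection{Affine pavings}
A variety is paved by affines if it has a finite filtration by closed subsets whose successive differences, the cells, are affine spaces. The empty variety counts as paved. Suppose that $X$ is filtered by closed subsets, that each difference maps to a variety paved by affines, and that the preimage of each cell is a finite disjoint union of open and closed affine spaces. Then $X$ is paved by affines. We use this together with the next lemma.

\begin{lemma}\label{linear}
Let $\alpha:\mathcal{E}\to\mathcal{E}'$ be a surjection of vector bundles on an affine space $C$. Let $X\to C$ be a morphism and $\sigma$ a section of the pullback of $\mathcal{E}'$ to $X$. Then $\{(x,e)\in X\times_C\mathcal{E}\mid\alpha(e)=\sigma(x)\}$ is isomorphic over $X$ to $X\times\mathbb{A}^l$ for some $l$.
\end{lemma}

\begin{proof}
The map $\alpha$ splits because $C$ is affine, and its kernel is trivial by the Quillen--Suslin theorem.
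\end{proof}

\subsection{Unipotent classes}
We use the following normal form (\cite{He}; see also \cite{LS}). The space $V$ is an orthogonal direct sum of nondegenerate $u$-stable subspaces
\begin{equation}\label{normal}
V=\bigoplus_{i=1}^rV(2a_i)\oplus\bigoplus_jW(m_j),\qquad a_1\ge\dots\ge a_r\ge1.
\end{equation}
On $V(2a)$ the element $u$ has one Jordan block, of size $2a$. The space $W(m)$ is the direct sum of two totally singular $u$-stable subspaces, on each of which $u$ has one Jordan block, of size $m$. One can arrange that no value occurs more than twice among the $a_i$, and we do so. The restriction of $u$ to $\bigoplus V(2a_i)$ is then its distinguished part. In type $D$ the number $r$ is even. Put $a_{r+1}=0$.

\begin{definition}\label{admissible}
A gap of $u$ is an index $i$ with $a_i-a_{i+1}\ge2$, where $1\le i\le r$ in types $B$ and $C$, and $1\le i<r$ in type $D$. We say that $u$ is admissible if one of the following holds.
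\begin{itemize}
\item[(1)] $u$ has no gap.
\item[(2)] $u$ has exactly one gap $i$, this $i$ is odd, and no $m_j$ satisfies $2a_{i+1}+2\le m_j\le2a_i-2$.
\end{itemize}
\end{definition}

\subsection{Chains}
For odd integers $t\le s$, the chain $[t,s]$ is the graded vector space with basis $w_t,w_{t+2},\dots,w_s$, where $\deg w_d=d$, together with the operator $\nu w_d=w_{d+2}$, $\nu w_s=0$. On a tensor product of sums of chains put $\delta=\nu\otimes1+1\otimes\nu$. On spaces of linear maps this is $\delta\phi=\nu\phi+\phi\nu$. Subscripts denote graded pieces, and $a\wedge b$ stands for $a\otimes b+b\otimes a$.

\begin{lemma}\label{chains}
Let $X=[t,s]$ and $X'=[t',s']$.
\begin{itemize}
\item[(1)] $\delta:(X\otimes X')_i\to(X\otimes X')_{i+2}$ is surjective if $i\ge\min(s+t',t+s')$.
\item[(2)] $\delta:\Hom(X,X')_0\to\Hom(X,X')_2$ is surjective if $t'\le t$ or $s'\le s$.
\item[(3)] $\delta$ maps the symmetric tensors in $(X\otimes X)_0$ onto the alternating tensors in $(X\otimes X)_2$.
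\item[(4)] If $w_j$ is a basis vector of $X$ with $2j\ge s+t$, there is a symmetric $\phi\in(X\otimes X)_{2j}$ such that $\delta\phi=0$ and $\phi+w_j\otimes w_j$ is alternating.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), we may assume $i\ge s+t'$. If $w_d\otimes w'_{d'}$ has degree $i+2$, then $d'\ge t'+2$ and
\[
\delta(w_d\otimes w'_{d'-2})=w_d\otimes w'_{d'}+w_{d+2}\otimes w'_{d'-2}.
\]
Now use descending induction on $d$. Part (2) is (1) applied to the dual chain $X^*=[-s,-t]$.

For (3), the target has the basis $w_{d+2}\wedge w_{-d}$, where $d\ge1$, $d+2\le s$ and $-d\ge t$. We have $\delta(w_d\wedge w_{-d})=w_{d+2}\wedge w_{-d}+w_d\wedge w_{2-d}$, and the last term vanishes for $d=1$. Use induction on $d$.

For (4), take $\phi=\sum w_d\otimes w_{2j-d}$, the sum over odd $d$ with $2j-s\le d\le s$.
\end{proof}

\subsection{The grading}
We grade each summand of \eqref{normal} by odd integers. On $V(2a_i)$ the images of the powers of $N$ form a symplectic flag. Choose a symplectic basis adapted to it, and give its vectors the degrees $1-2a_i,\dots,2a_i-1$, so that $N$ raises degrees. Write $W(m_j)=M_j\oplus M_j'$ as in the normal form. Grade a Jordan basis of $M_j$ so that
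\[
M_j=\begin{cases}[1-m_j,\ m_j-1]&\text{if $m_j$ is even,}\\ [-m_j,\ m_j-2]&\text{if $m_j$ is odd,}\end{cases}
\]
and give $M_j'$ the dual grading. Shifts of this kind also occur in the good gradings of \cite{EK}.

Now $\la V_d,V_{d'}\ra=0$ unless $d+d'=0$, and $N$ is a sum of components of even degrees $\ge2$. Let $\nu$ be the component of degree 2. Since $u$ is symplectic,
\begin{equation}\label{adjoint}
N+N^*=N^*N,
\end{equation}
so $\nu$ is symmetric. Under $\nu$ each of $V(2a_i)$, $M_j$ and $M_j'$ is a chain $[t,s]$ with
\begin{equation}\label{centered}
|s+t|\le2\quad\text{and}\quad s\ge-1.
\end{equation}
In particular $\nu$ is injective on $V_d$ for $d\le-3$. Let $(e^i_d)$ be a chain basis of $V(2a_i)$. The nonzero scalar $\la e^i_d,e^i_{-d}\ra$ does not depend on $d$, and we scale it to be 1. We set $e^i_d=0$ when $i$ or $d$ is out of range. Define
\[
z=\sum_{i=1}^re^i_1,\qquad z'=\sum_{i=1}^re^i_{-1},\qquad q(v)=\la v,Nv\ra.
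\]
Then $z=\nu z'$. The invariance of $Q$ gives $q(v)=Q(Nv)$, so the polar form of $q$ is $\la Nv,Nw\ra$. We also have
\begin{equation}\label{squares}
\la v,\nu v\ra=\la z,v\ra^2\ \ (v\in V),\qquad q(v)=\la z,v\ra^2\ \ (v\in V_{\ge-1}),\qquad Q(v)=\la z',v\ra^2\ \ (v\in V_{\ge1}).
\end{equation}
The first identity is checked on basis vectors, and the second follows by degrees. Both sides of the third are additive on $V_{\ge1}$ and vanish on $M_j$ and $M_j'$. On $V(2a_i)_{\ge1}=N(V(2a_i)_{\ge-1})$ it follows from the second.

Let $P=LU$ be the parabolic subgroup of $\Sp(V)$ defined by the grading. Here $L=\prod_{d>0}\GL(V_d)$, and $U$ consists of the $x$ such that $x-1$ raises degrees. The filtration $(V_{\ge d})$ attaches a graded symplectic flag $\gr F$ to each symplectic flag $F$, and $\gr$ is a morphism on each $P$-orbit.

\begin{definition}
The graded Springer fiber $\mathcal{Y}$ is the variety of $\nu$-stable graded symplectic flags $F$, with the additional condition $z'\in F_n$ in type $D$.
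\end{definition}

By \eqref{squares}, every $F\in\mathcal{Y}$ has $z\in F_n$, and $\gr$ maps $\mathcal{X}$ into $\mathcal{Y}$.

\subsection{A brief roadmap}
The finitely many $P$-orbits can be ordered so that they filter $\mathcal{X}$ by closed subsets. Hence there are two things to prove for admissible $u$. Proposition~\ref{gradedpaving} says that $\mathcal{Y}$ is paved by affines. Proposition~\ref{lifting} says that the preimage of each cell in $\mathcal{X}$ is an affine space, or a disjoint union of two affine spaces.

\section{Graded Springer Fibers}\label{graded}

\subsection{Flags with a marked vector}
Let $A$ be a direct sum of chains, let $v\in A$ be homogeneous, and let $0\le p\le\dim A$. Denote by $\Fl(A,v,p)$ the variety of complete flags $F$ of graded $\nu$-stable subspaces of $A$ with $v\in F_p$. The next two lemmas are a graded variant of the inductions in \cite{DLP} and in Mautner's paving theorem for the enhanced nilpotent cone \cite{Ma}.

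\begin{lemma}\label{split}
Let $A=A_1\oplus A_2$ be a graded $\nu$-stable decomposition such that $\delta:\Hom(A_2,A_1)_0\to\Hom(A_2,A_1)_2$ is surjective. Write $v=v_1+v_2$, and assume one of the following.
\begin{itemize}
\item[(1)] $v\in A_1$.
\item[(2)] $v\in A_2$, and every vector of $A_1$ of the same degree as $v$ equals $\phi v$ for some $\phi\in\Hom(A_2,A_1)_0$ with $\delta\phi=0$.
\end{itemize}
If $\Fl(A_1,v_1,p_1)$ and $\Fl(A_2,v_2,p_2)$ are paved by affines for all $p_1,p_2$, then so is $\Fl(A,v,p)$.
\end{lemma}

\begin{proof}
Partition the graded flags $F$ by the numbers $\dim(F_i\cap A_1)$. By semicontinuity the pieces can be ordered to give a filtration by closed subsets. Fix one piece. A flag $F$ in it induces flags in $A_1$ and in $A_2=A/A_1$, and these determine the split flag $F^0_i=(F_i\cap A_1)\oplus\operatorname{pr}_2(F_i)$.

Over the variety of split flags, let $\mathcal{E}_d$ be the vector bundle whose fiber is $\Hom(A_2,A_1)_d$ modulo the maps preserving $F^0$. The piece is the total space of $\mathcal{E}_0$, by $F=(1+\phi)F^0$. Since $(1+\phi)^{-1}\nu(1+\phi)=\nu+\delta\phi$, the flag $F$ is $\nu$-stable exactly when $F^0$ is $\nu$-stable and $\delta\phi=0$ in $\mathcal{E}_2$. Over the $\nu$-stable split flags, $\delta:\mathcal{E}_0\to\mathcal{E}_2$ is well defined and surjective.

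In case (1), $v\in F_p$ is equivalent to $v\in F^0_p$. In case (2), it is equivalent to $v\in F_p^0$ together with the linear equation $\phi v=0$ in the piece of degree $\deg v$ of $A_1/(A_1\cap F_p^0)$. By assumption the system remains surjective when this equation is added. In both cases the base is a product $\Fl(A_1,v_1,p_1)\times\Fl(A_2,v_2,p_2)$, and Lemma~\ref{linear} applies over each of its cells.
\end{proof}

A family of chains is called nested if its intervals are totally ordered by inclusion.

\begin{lemma}\label{nested}
If $A$ is a direct sum of nested chains, then $\Fl(A,v,p)$ is paved by affines for all $v$ and $p$.
\end{lemma}

\begin{proof}
We use induction on $\dim A$, the case $A=0$ being clear. Suppose that there are at least two chains and that $v$ has component zero in one of them. Take that chain as $A_2$ and the sum of the others as $A_1$. Then Lemma~\ref{split}(1) applies, by Lemma~\ref{chains}(2).

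Suppose next that all components of $v$ are nonzero and that two chains have the same lower end or the same upper end. There is then a map $\psi$ of degree 0 from one of them to the other which commutes with $\nu$ and is bijective in every degree that they share. For a suitable scalar $c$, the automorphism $1+c\psi$ of $A$ kills one component of $v$. This returns us to the previous case.

In the remaining cases the upper ends of the chains are distinct. There are then finitely many choices for $F_1$, namely the last line of each chain. The chains of $A/F_1$ are still nested, because the inclusions were strict at both ends. If $p\ge1$, then $\Fl(A,v,p)$ is the disjoint union of the varieties $\Fl(A/F_1,\bar v,p-1)$. If $p=0$, it is empty or equal to $\Fl(A,0,1)$.
\end{proof}

\subsection{A Lagrangian subspace}
Assume that $u$ is admissible. For each odd $i\le r$ put
\[
A^i=\operatorname{span}\{\,e^i_d+e^{i+1}_d\mid1-2a_{i+1}\le d\le2a_i-1\,\},\qquad\text{and let}\qquad A=\bigoplus_{i\text{ odd}}A^i\oplus\bigoplus_jM_j.
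\]
Then $A^i$ is a chain $[1-2a_{i+1},2a_i-1]$, and $A$ is a graded $\nu$-stable Lagrangian subspace of $V$. Let $v_0=z$ in types $B$ and $C$, and $v_0=z'$ in type $D$. We have $v_0\in A$, and $v_0$ has a nonzero component in each $A^i$.

\begin{lemma}\label{Apaved}
$\Fl(A,v_0,p)$ is paved by affines for every $p$.
\end{lemma}

\begin{proof}
The $A^i$ are nested, and so are the $M_j$. The interval of $M_j$ is contained in that of $A^i$ if $m_j\le2a_{i+1}$, and contains it if $m_j\ge2a_i$. Let $A_1$ be the sum of those $M_j$ for which $2a_{i+1}<m_j<2a_i$ for some odd $i$, and let $A_2$ be the sum of all other chains of $A$. Both are sums of nested chains, and $v_0\in A_2$.

If $2a_{i+1}<m_j<2a_i$ with $i$ odd, admissibility forces $m_j$ to be odd. Both ends of $M_j=[-m_j,m_j-2]$ are then smaller than the corresponding ends of $A^i$. Hence Lemma~\ref{chains}(2) applies to $\Hom(A^i,M_j)$, as it does to nested pairs, and $\delta$ is surjective from $\Hom(A_2,A_1)_0$ to $\Hom(A_2,A_1)_2$. Moreover, the map $A^i\to M_j$ that matches basis vectors of equal degree, and is zero in higher degrees, commutes with $\nu$. It sends the component of $v_0$ to a generator of the piece of $M_j$ of that degree. Now apply Lemma~\ref{split}(2) and Lemma~\ref{nested}.
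\end{proof}

\begin{lemma}\label{siegel}
$\delta$ maps the symmetric tensors in $(A\otimes A)_0$ onto the alternating tensors in $(A\otimes A)_2$.
\end{lemma}

\begin{proof}
By parts (1) and (3) of Lemma~\ref{chains}, it is enough to check that $\min(s+t',t+s')\le0$ for any two different summands $[t,s]$ and $[t',s']$ of $A$. For two of the $M_j$ this holds because $s+t\le0$ and $s'+t'\le0$. For $A^i$ and $A^l$ with $i<l$, one of the two numbers is $2a_l-2a_{i+1}\le0$. For $A^i$ and $M_j$ the minimum is
\[
\min(2a_i-m_j,\ m_j-2a_{i+1})\quad\text{or}\quad\min(2a_i-1-m_j,\ m_j-1-2a_{i+1}),
\]
according as $m_j$ is even or odd. It can be positive only if $2a_{i+1}+2\le m_j\le2a_i-2$, which is excluded.
\end{proof}

\begin{proposition}\label{gradedpaving}
If $u$ is admissible, then $\mathcal{Y}$ is paved by affines.
\end{proposition}

\begin{proof}
Choose a graded Lagrangian complement $A'$ of $A$. Write $\nu=\nu_0+\gamma$, where $\nu_0$ preserves $A$ and $A'$, and $\gamma\in(A\otimes A)_2$. The endomorphism $\nu_0$ is alternating, so $\gamma+z\otimes z$ is alternating by \eqref{squares}. This splitting of a symmetric tensor into a square and an alternating tensor is the one used by Kato \cite{Ka}.

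Partition the graded symplectic flags by the numbers $\dim(F_i\cap A)$, and fix one piece. Let $p=\dim(F_n\cap A)$. The split flag $F_i^0=(F_i\cap A)\oplus\operatorname{pr}_{A'}(F_i)$ is symplectic, and it is determined by the flag induced in $A$. As in Lemma~\ref{split}, the piece is a vector bundle over the split flags. Namely $F=(1+\phi)F^0$, where $\phi\in(A\otimes A)_0$ is symmetric and is taken modulo the tensors preserving $F^0$. The flag $F$ is $\nu$-stable exactly when both $\nu_0$ and $\gamma+\delta\phi$ preserve $F^0$.

If $F\in\mathcal{Y}$, the flag induced in $A$ lies in $\Fl(A,v_0,p)$. Conversely, suppose that it does. Then $v_0\in F_n$ and $\nu_0$ preserves $F^0$. Also $z\in F_n^0$, so $z\otimes z$ preserves $F^0$. The only condition left is that $\delta\phi=\gamma+z\otimes z$ modulo the alternating tensors preserving $F^0$. This is a surjective linear system by Lemma~\ref{siegel}. The result follows from Lemmas~\ref{linear} and~\ref{Apaved}.
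\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\begin{theorem}\label{main}
Let $G$ be $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$ over an algebraically closed field of characteristic 2. If $u\in G$ is an admissible unipotent element, then $\mathcal{B}_u$ is paved by affines.
\end{theorem}

Given Proposition~\ref{gradedpaving}, the theorem follows from the next statement, whose proof occupies this section.

\begin{proposition}\label{lifting}
Let $u$ be admissible and let $C$ be a cell of $\mathcal{Y}$. The preimage $\mathcal{X}_C$ of $C$ in $\mathcal{X}$ is an affine space, except in type $D$ with $r>0$, where it is a disjoint union of two affine spaces.
\end{proposition}

\subsection{Endomorphisms commuting with \texorpdfstring{$\nu$}{nu}}
Let $\mathfrak{z}_i$ be the space of symmetric endomorphisms of degree $i$ that commute with $\nu$. Put
\[
\mathfrak{h}=\{\,\phi\in\mathfrak{z}_2\mid\phi v_0=0\,\}.
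\]

\begin{lemma}\label{centralizer}
\hspace{1cm}
\begin{itemize}
\item[(1)] For even $i\ge2$, every alternating endomorphism of degree $i+2$ is $\delta\phi$ for some symmetric $\phi$ of degree $i$.
\item[(2)] For odd $j\ge1$ and $w\in V_j$, there is $\phi\in\mathfrak{z}_{2j}$ with $\la v,\phi v\ra=\la w,v\ra^2$ for all $v$.
\item[(3)] Let $F\in\mathcal{Y}$ and $\Lambda=F_n$. Let $\ell$ be a linear form on $\Lambda_{-1}$, with $\ell(z')=0$ in type $D$. Then there is $\phi\in\mathfrak{h}$ with $\la v,\phi v\ra=\ell(v)^2$ for all $v\in\Lambda_{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{centered} and Lemma~\ref{chains}(1), $\delta$ maps $\operatorname{End}(V)_i$ onto $\operatorname{End}(V)_{i+2}$ for $i\ge2$. It commutes with taking adjoints, which gives (1). The vectors $w$ for which (2) holds form a subspace, since $k$ is perfect. This subspace contains the chain basis vectors by \eqref{centered} and Lemma~\ref{chains}(4).

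For (3), let $T\subset V_1$ be the subspace of those $w$ for which the $\phi$ in (2) can be chosen in $\mathfrak{h}$. It contains $W(m_j)_1$ for every $j$. Let $\nu_i$ be $\nu$ on $V(2a_i)$ and zero on the other summands. If $i<r$ is not a gap, the map $\psi:e^i_d\mapsto e^{i+1}_{d+2}$, extended by zero, commutes with $\nu$. The element
\[
\phi=\nu_i+\nu_{i+1}+\psi+\psi^*\in\mathfrak{z}_2
\]
sends both $e^i_{-1}$ and $e^{i+1}_{-1}$ to $e^i_1+e^{i+1}_1$. Thus $\phi z'=0$ and $\phi z=0$, and $e^i_1+e^{i+1}_1\in T$. In types $B$ and $C$, if $r>0$ is not a gap, then $a_r=1$. In that case $\nu_rz=0$ and $e_1^r\in T$.

Put $z''=\sum_{l\le i}e^l_{-1}$ if $u$ has a gap $i$, and $z''=0$ otherwise. We have shown that the annihilator of $T$ in $V_{-1}$ is contained in $kz''$ in types $B$ and $C$, and in $kz'+kz''$ in type $D$. If there is a gap, then $\la z'',\nu z''\ra=1$ because the gap is odd, so $z''\notin\Lambda$. Hence the annihilator of $T$ in $\Lambda_{-1}$ is zero in types $B$ and $C$, and is contained in $kz'$ in type $D$. This proves (3).
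\end{proof}

\subsection{The equations}
Fix $F^0\in C$. Its stabilizer in $L$ is a Borel subgroup, and torsors under connected solvable groups on an affine space are trivial. So there is a morphism $g:C\to L$ with $c=g(c)F^0$. We conjugate by $g(c)^{-1}$, and regard the flag $F^0$ as fixed and $N,Q,\nu,z,z',\mathfrak{z}_i,\mathfrak{h}$ as depending on $c$. Put $\Lambda=F_n^0$.

Choose a homogeneous symplectic basis adapted to $F^0$, so that the endomorphisms preserving $F^0$ are the upper triangular ones. Write $\phi^-$ for the strictly lower triangular part of $\phi$. If $\phi$ is symmetric or alternating, so is $\phi^-$. Let $\mathfrak{n}_i$ and $\mathfrak{a}_i$ be the spaces of strictly lower triangular endomorphisms of degree $i$ that are symmetric and alternating, respectively. By the usual product decomposition into root subgroups, the symplectic flags $F$ with $\gr F=F^0$ are parametrized isomorphically as
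\[
F=xF^0,\qquad x=x_2(\phi_2)\,x_4(\phi_4)\,x_6(\phi_6)\cdots,\qquad\phi_i\in\mathfrak{n}_i.
\]
Here $x_i(\phi)\in U$ is a product of root elements of degree $i$ in a fixed order, and equals $1+\phi$ up to terms of degree $>i$. Put $N'=x^{-1}Nx$, $Q'=Q\circ x$ and $q'=q\circ x$. The component of degree 2 of $N'$ is $\nu$. The identities \eqref{adjoint} and \eqref{squares} hold for $N',Q',q'$ with the same $z$ and $z'$.

For every even $i\ge2$ consider the equation
\begin{equation}\tag{$\mathrm{E}_i$}
(N'_{i+2})^-=0.
\end{equation}
Together these say that $F$ is $N$-stable. For $i=2j$ with $j\ge1$ odd we add a system $(\mathrm{R}_i)$, as follows. For other $i$ the system $(\mathrm{R}_i)$ is empty.
\begin{itemize}
\item Type $C$: $q'(e)=0$, for $e$ in a basis of $\Lambda_{-j-2}$.
\item Type $B$: the same equations, and also $Q'(f)=\tau_f^2$. Here $f$ runs over a basis of a complement of $\nu\Lambda_{-j-2}$ in $\Lambda_{-j}$, and the $\tau_f$ are new variables.
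\item Type $D$: $Q'(f)=0$, for $f$ in a basis of $\Lambda_{-j}$. If $j=1$ and $r>0$, we take $z'$ as one member of the basis.
\end{itemize}
The bases can be chosen to depend regularly on $c$, by the Quillen--Suslin theorem. We call the vectors $\nu e$ and $f$ the test vectors of $(\mathrm{R}_{2j})$. There is one for each equation, and they are linearly independent in $\Lambda_{-j}$.

The reduced variety defined by all these equations is $\mathcal{X}_C$. In type $C$, the $(\mathrm{R}_i)$ are consequences of the $(\mathrm{E}_i)$. In type $D$, the form $Q'$ is additive on $\Lambda$, and it vanishes on $\Lambda_{\ge1}$ by \eqref{squares}. In type $B$, the vectors $f$ and $N'e$ for all $j$, together with a basis of $\Lambda_{\ge1}$, form a basis of $\Lambda$. So $\tau$ is recovered as a regular function of our coordinates by $\tau(f)=\tau_f$, $\tau(N'e)=0$ and $\tau=\la z',\cdot\ra$ on $\Lambda_{\ge1}$.

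\begin{lemma}\label{variation}
The equations $(\mathrm{E}_i)$ and $(\mathrm{R}_i)$ do not involve $\phi_l$ for $l>i$. Their left sides are the sums of their values at $\phi_i=0$ and the following terms, where $\phi=\phi_i$:
\[
(N'_{i+2})^-:\ (\delta\phi)^-,\qquad q'(e):\ \la\nu e,\nu\phi e\ra+\la z,\phi e\ra^2,\qquad Q'(f):\ \la f,\phi f\ra+\la z',\phi f\ra^2.
\]
The two squares vanish unless $i=2$.
\end{lemma}

\begin{proof}
Multiply $x$ on the right by $x_l(\phi)=1+\eta$. This changes $N'$ by $\delta\phi$ and terms of degree $>l+2$. It changes $q'(e)$ and $Q'(f)$ by
\[
\la N'e,N'\eta e\ra+q'(\eta e)\qquad\text{and}\qquad\la f,\eta f\ra+Q'(\eta f).
\]
For $l\ge i=2j$ we have $\eta e\in V_{\ge l-j-2}\subset V_{\ge-1}$ and $\eta f\in V_{\ge l-j}\subset V_{\ge1}$. All assertions now follow from \eqref{squares} by comparing degrees.
\end{proof}

Let $X_i$ be the variety defined by the equations of index $\le i$, in the variables $c,\phi_2,\dots,\phi_i$ and the $\tau_f$ introduced so far. Thus $X_0=C$, and $X_i=\mathcal{X}_C$ for large $i$.

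\begin{lemma}\label{alternating}
Over $X_{i-2}$, the left side $\varepsilon=(N'_{i+2})^-$ of $(\mathrm{E}_i)$ lies in $\mathfrak{a}_{i+2}$.
\end{lemma}

\begin{proof}
The components of $N'$ of degree $\le i$ are upper triangular. Hence so is the component of $N'^*N'$ of degree $i+2$, and \eqref{adjoint} shows that $\varepsilon$ is symmetric. It remains to see that $\la e,\varepsilon e\ra=0$ for each vector $e$ of the symplectic basis. This is clear unless $e\in\Lambda$ and $e$ has degree $-(i+2)/2$. Since degrees are odd, we then have $i=2j+2$ with $j\ge1$ odd and $e\in\Lambda_{-j-2}$. Moreover $\la e,\varepsilon e\ra=q'(e)$.

In types $B$ and $C$ this vanishes by $(\mathrm{R}_{i-2})$. In type $D$, write $N'e=\lambda+w$ with $\lambda\in\Lambda_{\ge-j}$ and $w\in V_{\ge j+2}$. Then $q'(e)=Q'(\lambda)+\la\lambda,w\ra+Q'(w)$. The last two terms vanish by degrees and \eqref{squares}. The first vanishes by the equations $(\mathrm{R}_l)$ with $l\le i-2$.
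\end{proof}

\subsection{Solving the equations}
We can now prove Proposition~\ref{lifting}.

\begin{proof}
Since $\nu$ is upper triangular, $(\delta\phi)^-$ depends only on $\phi^-$. By Lemma~\ref{centralizer}(1), the map $\phi\mapsto(\delta\phi)^-$ is therefore a surjection $C\times\mathfrak{n}_i\to C\times\mathfrak{a}_{i+2}$ of vector bundles. Let $\mathcal{K}_i$ be its kernel. If $i=2j$ and $\phi\in\mathfrak{z}_i$, then $\phi^-\in\mathcal{K}_i$. As $\phi-\phi^-$ preserves the Lagrangian $\Lambda$, we also have
\begin{equation}\label{test}
\la\nu e,\nu\phi^-e\ra=\la\nu e,\phi\,\nu e\ra,\qquad\la f,\phi^-f\ra=\la f,\phi f\ra.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{The steps $i\ge4$.}
By Lemma~\ref{variation}, the system $(\mathrm{E}_i),(\mathrm{R}_i)$ is affine linear in $\phi_i$, and its linear part depends only on $c$. By Lemma~\ref{alternating}, $(\mathrm{E}_i)$ is an equation in $\mathfrak{a}_{i+2}$. By Lemma~\ref{centralizer}(2), the numbers $\la v,\phi v\ra$ with $\phi\in\mathfrak{z}_i$ can be prescribed arbitrarily on the test vectors $v$. So \eqref{test} shows that the linear part of the whole system is surjective. Treating the new $\tau_f$ as free parameters, Lemma~\ref{linear} shows that $X_i$ is the product of $X_{i-2}$ with an affine space. Therefore
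\begin{equation}\label{product}
\mathcal{X}_C\cong X_2\times\mathbb{A}^l\quad\text{for some }l.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{The step $i=2$.}
In type $B$, first replace each $\tau_f$ by $\tau_f+\la z',\phi_2f\ra$. This change of coordinates removes the term $\la z',\phi_2f\ra^2$. In type $D$ with $r>0$, set aside for the moment the equation whose test vector is $z'$.

Let $h\in\mathfrak{h}$. In types $B$ and $C$ we have $z\in\Lambda$, so $\la z,h^-e\ra=\la hz,e\ra=0$. In type $D$ we have $z'\in\Lambda$, so likewise $\la z',h^-f\ra=0$. Squaring is additive. Thus, by Lemma~\ref{variation} and \eqref{test}, replacing $\phi_2$ by $\phi_2+h^-$ preserves $(\mathrm{E}_2)$ and adds exactly $\la v,hv\ra$ to the equation with test vector $v$.

Let $v$ run over the test vectors that have not been set aside. By Lemma~\ref{centralizer}(3), the map $h\mapsto(\la v,hv\ra)_v$ is a surjection from the bundle $\mathfrak{h}$ to a trivial bundle on $C$. Choose a subbundle $\mathcal{H}\subset\mathfrak{h}$ on which it is an isomorphism. The map factors through $h\mapsto h^-$, so $\mathcal{H}$ embeds in $\mathcal{K}_2$ as a subbundle. Write $\mathcal{K}_2=\mathcal{K}'\oplus\mathcal{H}$.

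By Lemma~\ref{alternating}, the solutions of $(\mathrm{E}_2)$ form a torsor under $\mathcal{K}_2$, which we trivialize. The equations under consideration then determine the $\mathcal{H}$-coordinate as a regular function of the $\mathcal{K}'$-coordinate, of $c$, and of the $\tau_f$. Their solution space is the total space of $\mathcal{K}'$, multiplied in type $B$ by the space of the $\tau_f$. This is an affine space. With \eqref{product}, the proof is complete unless an equation was set aside.

\smallskip
\noindent$\bullet$ \emph{The last equation in type $D$, $r>0$.}
By Lemma~\ref{variation}, this equation reads
\[
t^2+t=b(c),\qquad t=\la z',\phi_2z'\ra,
\]
for a regular function $b$ on $C$. The affine linear function $t$ is invariant under $\mathcal{H}$. Its linear part is nonzero on each fiber of $\mathcal{K}_2$, by Lemma~\ref{centralizer}(2) and \eqref{test}. So $t$ can be taken as one coordinate in a trivialization of the affine bundle $\mathcal{K}'$. It follows that $\mathcal{X}_C$ is the product of an affine space with the \'etale double cover $\widetilde C=\{t^2+t=b(c)\}$ of $C$.

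Let $s$ act as $u$ on $V(2a_1)$ and as the identity on the other summands of \eqref{normal}. Then $s$ preserves $Q$, commutes with $u$ and lies in $U$. Hence it preserves $\mathcal{X}_C$. Since $\operatorname{rank}(s-1)=2a_1-1$ is odd, $s$ exchanges the two families of maximal totally singular subspaces. So the nonempty variety $\mathcal{X}_C$ is disconnected, and so is $\widetilde C$. Therefore $\widetilde C\cong C\amalg C$, which finishes the proof.
\end{proof}

\section{Special Cases}\label{cases}

The component groups of unipotent centralizers in characteristic 2 are computed in \cite[I.2]{Sp} and in \cite{LS}. We need one consequence: if a unipotent element of $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$ has a gap, then its centralizer in that group is disconnected.

\begin{corollary}
In characteristic 2, $\mathcal{B}_u$ is paved by affines in each of the following cases.
\begin{itemize}
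\item[(1)] $G$ is $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$, and either $u$ or its distinguished part has connected centralizer.
\item[(2)] $G$ is $\SO_{2n+1}$ or $\Sp_{2n}$ and $u^2=1$, or $G=\SO_{2n}$ and $u^4=1$.
\item[(3)] $G=\SO_{2n}$ with $n\le7$, or $G$ is $\SO_{2n+1}$ or $\Sp_{2n}$ with $n\le3$, and $u$ is any unipotent element.
\end{itemize}
\end{corollary}

\begin{proof}
An element and its distinguished part have the same gaps, so there is none in case (1). In case (2) all $a_i$ equal 1, or we are in type $D$ and all $a_i$ are at most 2. Again there is no gap.

For (3), note that $n=\sum a_i+\sum m_j$, and suppose that $u$ is not admissible. Then either $u$ has a gap $i\ge2$, or $1$ is its only gap and some $m_j\ge2a_2+2$. In type $D$, the first possibility gives $n\ge3+3+1+1$ and the second gives $n\ge3+1+4$. In types $B$ and $C$ each gives $n\ge2+2$.
\end{proof}

\begin{remark}\label{remaining}
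The smallest classes that are not admissible are $V(4)^2$ and $V(4)\oplus W(2)$ in $\Sp_8$ and $\SO_9$, and $V(6)^2\oplus V(2)^2$ and $V(6)\oplus V(2)\oplus W(4)$ in $\SO_{16}$. For the first class of each pair, the vector $z''$ can lie in $\Lambda$, and the proof of Lemma~\ref{centralizer}(3) breaks down. For the second, the inequality needed in Lemma~\ref{siegel} fails. We make no claim about non-admissible elements.
\end{remark}

\end{document}
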